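# On the precise lifespan of smooth solutions to a class of 2-D nonlinear wave equations with general small data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $\partial_t^2u-\operatorname{div}(c^2(u)\nabla u)=0$ in two space dimensions, with data $\varepsilon(u_0,u_1)\in C_0^\infty$. For all nontrivial data, with no symmetry or nondegeneracy assumption, we prove blowup and find two terms in the expansion of the lifespan. If $c(u)=1+u+O(u^2)$, then $\varepsilon\sqrt{T_\varepsilon}=\tau_0+\tau_1\varepsilon+o(\varepsilon)$. If $c(u)=1+u^2+O(u^3)$, then $T_\varepsilon\sim e^{\tau_1}e^{\tau_0/\varepsilon^2}$. The same holds for the variational wave equation $\partial_t^2u-c(u)\operatorname{div}(c(u)\nabla u)=0$, for all nontrivial data in the first case and for an open dense set of data in the second. We also obtain the exact blowup rate.

**Keywords:** Nonlinear wave equation, variational wave equation, blowup, lifespan, eikonal function.

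**Mathematics Subject Classification:** 35L72, 35B44, 35L67.

## §1. Introduction and main results

This paper deals with the Cauchy problem
$$
\begin{cases}
\mathcal W(u)\equiv\partial_t^2u-c^2(u)\Delta u-\dfrac2q\,c(u)c'(u)|\nabla u|^2=0,\quad x\in\mathbb R^2,\\
u(0,x)=\varepsilon u_0(x),\quad \partial_tu(0,x)=\varepsilon u_1(x),
\end{cases}\tag{1.1}
$$
where $c$ is smooth, $c(u)=1+u^p+O(u^{p+1})$, and $p,q\in\{1,2\}$. The functions $u_0,u_1\in C_0^\infty(\mathbb R^2)$ are supported in $\{|x|<M\}$ and do not both vanish identically. We write $T_\varepsilon$ for the lifespan of the smooth solution.

For $q=1$ the equation is $\partial_t^2u-\operatorname{div}(c^2(u)\nabla u)=0$, which contains the pressure-gradient model of gas dynamics. For $q=2$ it is the variational wave equation $\partial_t^2u-c(u)\operatorname{div}(c(u)\nabla u)=0$ of nematic liquid crystals [7], [10].

Let $F_0(\sigma,\theta)$ be the Friedlander radiation field of $(u_0,u_1)$. A prime on a function of $(\sigma,\theta)$ denotes the derivative in the first variable. For $q=1$ and *radial* data, Li, Witt and Yin [12] proved that
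$$
\lim_{\varepsilon\to0}\varepsilon\sqrt{T_\varepsilon}=-\frac1{2\min F_0'}\quad(p=1),\qquad
\lim_{\varepsilon\to0}\varepsilon^2\ln T_\varepsilon=-\frac1{2\min F_0F_0'}\quad(p=2).\tag{1.2}
$$
They also discussed radial solutions for $q=2$. Ding, Witt and Yin [4] obtained the first formula without symmetry, and also for anisotropic speeds, provided that the minimum is attained at a single point with positive definite Hessian; see also [5]. This nondegeneracy condition comes from Alinhac's work [1], [2] on equations whose coefficients depend on the derivatives of $u$. For one such equation, [1] gives a complete expansion of the lifespan under this condition.

Christodoulou's theory of shock formation [3] does not require nondegeneracy. In three dimensions, Speck [14] developed this theory further and sketched how it removes Alinhac's condition. In two dimensions, shock formation has been studied for nearly plane symmetric waves [15] and for short pulses [6]. The variational wave equation lacks the null structure which this theory requires of the semilinear terms. Its solutions are known to blow up in one dimension [7] and under radial symmetry [9], but we know of no such result for general small data.

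To state our result, associate with a smooth function $F(s,\theta)$ vanishing for $s\ge M$ the *linear* system
$$
\partial_\tau\bar m=\frac2q\,\bar U^{p-1}F',\qquad \partial_s\bar U=\bar m^{q-1}F',\qquad \bar m|_{\tau=0}=1,\qquad \bar U|_{s\ge M}=0 .\tag{1.3}
$$
Its solution $(\bar m[F],\bar U[F])$ exists for all $\tau\geq0$. Let $\tau_0$ be the first time at which $\bar m[F_0]$ has a zero, and let $\Sigma$ be the zero set of $\bar m[F_0](\tau_0,\cdot)$. Consider the condition
$$
\partial_\tau\bar m[F_0](\tau_0,\cdot)<0\quad\text{on }\Sigma.\tag{T}
$$
Unless $p=q=2$, one has $\bar m[F]=1+\frac2q\tau F^{p-1}F'$. Hence **(T) holds automatically in these three cases**, and
$$
\tau_0=-\frac{q}{2\min_{\sigma,\theta}F_0^{p-1}F_0'}\in(0,\infty).\tag{1.4}
$$
For $p=q=2$, Lemma A.2 shows that $\tau_0<\infty$ and that (T) holds for an open dense set of data.

**Theorem 1.1.** *Let $(u_0,u_1)\not\equiv0$ be arbitrary data in $C_0^\infty(\mathbb R^2)$. If $p=q=2$, assume* (T). *Then $T_\varepsilon<\infty$ for small $\varepsilon>0$, and the following hold with the constant $\tau_1$ given by* (1.5).

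(i) *For $c(u)=1+u+O(u^2)$,*
$$\varepsilon\sqrt{T_\varepsilon}=\tau_0+\tau_1\varepsilon+o(\varepsilon).$$

(ii) *For $c(u)=1+u^2+O(u^3)$,*
$$\lim_{\varepsilon\to0}\,T_\varepsilon\, e^{-\tau_0/\varepsilon^2}=e^{\tau_1}.$$

(iii) *In both cases, $|u|\le C\varepsilon$ for $t<T_\varepsilon$, and*
$$\lim_{t\to T_\varepsilon-}(T_\varepsilon-t)\,\|\nabla_x c(u(t,\cdot))\|_{L^\infty}=q .$$

**Remark 1.1.** Let $F_1$ be the first nonlinear correction to the radiation field, defined in (2.4), and put $m_1=\frac{d}{d\lambda}\bar m[F_0+\lambda F_1]\big|_{\lambda=0}$. Then
$$
\tau_1=\min_\Sigma\frac{m_1}{|\partial_\tau\bar m[F_0]|}\bigg|_{\tau=\tau_0}.\tag{1.5}
$$
Unless $p=q=2$, this reads $\tau_1=\frac2q\tau_0^2\min_\Sigma\,(F_0^{p-1}F_1)'$.

**Remark 1.2.** In particular, both formulas (1.2) hold for all nontrivial data, whatever the shape of $\Sigma$. Part (ii) sharpens (1.2) even for radial data, since (1.2) determines $T_\varepsilon$ only up to a factor $e^{o(1/\varepsilon^2)}$.

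**Remark 1.3.** If $p=q=2$ and (T) fails, we prove only that $\liminf\varepsilon^2\ln T_\varepsilon\ge\tau_0$ (Remark 4.1). We have no upper bound for these exceptional data.

We now describe the proof. Near the light cone we use an eikonal function as a coordinate. From [3] we take the inverse foliation density $\mu$, the renormalization of the curvature of the wave fronts, and the use of top-order energies that grow like a power of $1/\min\mu$. We write $\mu=m^q$, which makes the equations regular at $m=0$ also for $q=2$. This square root is familiar from the Hunter–Saxton equation [10], [11]. System (1.3) is a Lagrangian form of the asymptotic equations in [12]; compare the reduced system in [16].

Our energy estimate loses a power of $\min m$ that is independent of the number of derivatives. Interpolation then shows that the solution follows (1.3), with error $o(\varepsilon^p)$, right up to the blowup time. The region away from the light cone is handled by the vector field method.

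In §2 we construct the approximate solution. In §3 we compare it with the true solution near the light cone. The lower and upper bounds on $T_\varepsilon$ are proved in §4 and §5. The appendix contains two auxiliary lemmas.

We use the following notation.

- $(r,\theta)$ are polar coordinates, $\sigma=r-t$, and $\langle\sigma\rangle=1+|\sigma|$.
- $Z$ is a translation, the rotation, a Lorentz boost, or the scaling field, and $\|v(t)\|_l=\sum_{|I|\le l}\|\nabla_{t,x}Z^Iv(t)\|_{L^2(\mathbb R^2)}$.
- The slow time is $\tau(t)=\varepsilon\sqrt t$ for $p=1$, and $\tau(t)=\varepsilon^2\ln t$ for $p=2$.
- $D=t\partial_t$, $z=1/t$, $h=\varepsilon t^{-1/2}$, $\gamma=D\tau$, and $u=hU$. Thus $h^p=\frac2pz\gamma$ and $d\tau=\gamma\,dt/t$. The operator $D$ maps each of $z,h,\gamma$ to a constant multiple of itself.

## §2. Construction of an approximate solution

Let $w_0$ solve $\Box w_0=0$ with data $(u_0,u_1)$. By [8, §6.2], $F_0$ is smooth, vanishes for $\sigma\ge M$, is not identically zero, and
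$$
\begin{gathered}
|\partial_\theta^i\partial_\sigma^jF_0|\le C\langle\sigma\rangle^{-\frac12-j},\qquad |Z^Iw_0|\le C(1+t)^{-\frac12}\langle\sigma\rangle^{-\frac12},\\
|Z^I(w_0-r^{-\frac12}F_0)|\le Ct^{-\frac32}\langle\sigma\rangle^{\frac12}\quad\text{for } r\ge t/2\ge1.
\end{gathered}\tag{2.1}
$$
We also use the standard local theory [8, §6.4]. The solution vanishes for $r\ge t+M$, and it continues past any finite time up to which $|u|$ stays small and its derivatives of order at most two stay bounded.

In the variables $(t,\sigma,\theta)$, for bounded $\sigma$, large $t$ and any function $U$, a direct computation gives
$$
\begin{gathered}
\mathcal W(hU)=-2hz\bigl\{D\partial_\sigma U+\gamma\mathcal N(U)+z\mathcal BU+\gamma(z\mathcal G_1+h\mathcal G_2)\bigr\},\\
\mathcal N(U)=\tfrac2pU^p\partial_\sigma^2U+\tfrac2qU^{p-1}(\partial_\sigma U)^2 .
\end{gathered}\tag{2.2}
$$
Here $\mathcal B$ is a linear second-order operator in $D,\partial_\sigma,\partial_\theta$ with coefficients smooth in $(\sigma,z)$. The $\mathcal G_i$ are smooth functions of $\sigma,z,h$ and of these derivatives of $U$ up to order two. Dropping the terms with $\gamma$ gives $\Box(hU)$.

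Given a solution of (1.3), set
$$\bar\sigma=s+\frac2p\int_0^\tau\bar U^p\,d\tau',\qquad \bar\rho=F' .$$
Then $\partial_s\bar\sigma=\bar m^q$. Where $\bar m>0$, define $V=V[F]$ by $V(\tau,\bar\sigma,\theta)=\bar U(\tau,s,\theta)$. Differentiating $\partial_\sigma V=\bar\rho/\bar m$ in $\tau$ at fixed $s$ gives
$$\partial_\tau\partial_\sigma V+\mathcal N(V)=0,\qquad V|_{\tau=0}=F.$$

**Lemma 2.1.** *For $F=F_0$ and bounded $\tau$,*
$$|\partial_{\tau,\theta}^\alpha\partial_s^j(\bar m-1)|\le C\langle s\rangle^{-\frac32-j},\qquad |\partial_{\tau,\theta}^\alpha\partial_s^j(\bar U,\bar\sigma-s)|\le C\langle s\rangle^{-j}.$$
*In particular, for some $A_0$ the function $V[F_0]$ is defined for $\sigma\le-A_0$, and there*
$$|\partial^\alpha_{\tau,\theta}\partial_\sigma^jV[F_0]|\le C|\sigma|^{-j}.\tag{2.3}$$

**Proof.** Unless $p=q=2$, the solution of (1.3) is explicit and the bounds follow from (2.1). If $p=q=2$, then
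$$\bar U=F_0-\int_s^M(F_0')^2\int_0^\tau\bar U .$$
Iteration of this Volterra equation gives $|\bar U|\le C\sum_j(C\tau)^j/(j!)^2\le Ce^{C\sqrt\tau}$. It also bounds the $(\tau,\theta)$-derivatives for bounded $\tau$. The $s$-derivatives are then read off from (1.3) and (2.1). Finally, (2.3) follows from $\partial_s\bar\sigma=\bar m^q\to1$ as $s\to-\infty$. ∎

Let $w_1$ solve
$$\Box w_1=2w_0^p\Delta w_0+\tfrac{2p}qw_0^{p-1}|\nabla w_0|^2$$
with zero data, and put $U_i=t^{1/2}w_i$. Noting that $\varepsilon^{-p}\tau(t)$ is independent of $\varepsilon$, define
$$
F_1(\sigma,\theta)=\lim_{t\to\infty}\Bigl(U_1(t,\sigma,\theta)-\varepsilon^{-p}\tau(t)\int_\sigma^M\mathcal N(F_0)\,d\sigma'\Bigr).\tag{2.4}
$$
From now on, barred functions and $V$ correspond to $F=F_0+\varepsilon^pF_1$ unless otherwise indicated, and they are evaluated at $\tau=\tau(t)$. Set $t_0=\varepsilon^{-3/2}$ for $p=1$, and $t_0=\varepsilon^{-6}$ for $p=2$.

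**Lemma 2.2.** *The following hold on every bounded $\sigma$-interval.*

(i) *The limit* (2.4) *exists in $C^\infty$.*

(ii) *For small $\varepsilon$ one has $T_\varepsilon>2t_0$. As $\varepsilon\to0$, the function $U-F_0$ and each of its derivatives in $D,\partial_\sigma,\partial_\theta$ tend to zero uniformly for $t_0\le t\le2t_0$.*

(iii) *At $t=t_0$ one has $U-V=o(\varepsilon^p)$ in $C^j_{\sigma,\theta}$ for every $j$.*

**Proof.** All bounds in this proof hold with any fixed number of derivatives. For $t\le3t_0$, Lemma A.1 shows that the solution exists and that $\|u\|_l\le C_l\varepsilon$. Together with the linear energy inequality, it also gives $\|u-\varepsilon w_0\|_{l-1}\le C_l\varepsilon\tau(t)$ for $t\geq3$. Hence
$$U-U_0=O(\tau),\qquad U_0-F_0=O(z)$$
for $t$ larger than a fixed constant. This proves (ii).

Put $G=U-U_0+F_0$. Subtracting the linear equation for $U_0$ from (2.2), we obtain, for $t\le2t_0$,
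$$
D\partial_\sigma G+\gamma\mathcal N(G)=O(z\tau+\gamma z+\gamma h)=O(\varepsilon^pt^{-1/2}).\tag{2.5}
$$
At any fixed time, $G=F_0+\varepsilon^pU_1+O(\varepsilon^{p+1})$. Dividing (2.5) by $\varepsilon^p$ and letting $\varepsilon\to0$ gives
$$D\bigl(\partial_\sigma U_1+\varepsilon^{-p}\tau\,\mathcal N(F_0)\bigr)=O(t^{-1/2}).$$
This proves (i), with rate $O(t^{-1/2})$.

It follows that $G-V=\varepsilon^p(O(t_1^{-1/2})+o(1))$ at any fixed large time $t_1$. Let $d_j=\sup_{[t_1,t_0]}\|\partial_\sigma(G-V)\|_{C^j_{\sigma,\theta}}$. Both $G$ and $V$ vanish for $\sigma\geq M$. Subtracting the equation for $V$ from (2.5) therefore gives
$$d_j\le\varepsilon^p\bigl(C_jt_1^{-1/2}+o(1)\bigr)+C_j\tau(t_0)\,d_{j+1},\qquad d_j\le C_j .$$
Since $\tau(t_0)\le\varepsilon^{1/4}$, finitely many iterations yield $\limsup_{\varepsilon\to0}\varepsilon^{-p}d_j\le C_jt_1^{-1/2}$. As $t_1$ is arbitrary and $(U-G)(t_0)=O(1/t_0)=o(\varepsilon^p)$, (iii) follows. ∎

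By (T), Lemma 2.1 and compactness, we can fix $\bar\tau>\tau_0$, $\delta_0\in(0,\frac14)$ and $c_0>0$ such that
$$
\partial_\tau\bar m[F_0]\le-2c_0\quad\text{wherever }\ \tau\le\bar\tau\ \text{ and }\ \bar m[F_0]\le2\delta_0.\tag{2.6}
$$
Define $\bar T$ by $\tau(\bar T)=\bar\tau$, and put $T_*=\min\{T_\varepsilon,\bar T\}$. Uniformly on $[t_0,\bar T]$,
$$\varepsilon^p\le\gamma\le C,\qquad z=o(\gamma),\qquad h=o(1).\tag{2.7}$$
Let $K=[-3A,M]\times\mathbb S^1$. The large constant $A$ is independent of $\varepsilon$ and will be fixed in Lemma 4.1. Put $\bar\delta(\tau)=\min_K\bar m(\tau,\cdot)$.

**Lemma 2.3.** *One has $\lim_{\varepsilon\to0}\bar\delta(\bar\tau)<0$. If $0\le\tau_\varepsilon\le\bar\tau$ and $\bar\delta(\tau_\varepsilon)=o(\varepsilon^p)$, then $\tau_\varepsilon=\tau_0+\tau_1\varepsilon^p+o(\varepsilon^p)$.*

**Proof.** By (2.6), $\min_K\bar m[F_0]$ is positive on $[0,\tau_0)$ and negative on $(\tau_0,\bar\tau]$. This gives the first claim and shows that $y=\tau_\varepsilon-\tau_0\to0$. Uniformly on $K$,
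$$\bar m(\tau_\varepsilon)=\bigl(\bar m[F_0]+y\,\partial_\tau\bar m[F_0]+\varepsilon^pm_1\bigr)(\tau_0)+o(|y|+\varepsilon^p).$$
The first term is nonnegative and vanishes exactly on $\Sigma$, so the minimum points accumulate on $\Sigma$. Therefore
$$\bar\delta(\tau_\varepsilon)=\min_\Sigma\bigl(\varepsilon^pm_1-y\,|\partial_\tau\bar m[F_0]|\bigr)(\tau_0)+o(|y|+\varepsilon^p).$$
The minimum on the right is comparable in size to $\tau_1\varepsilon^p-y$, and the lemma follows. ∎

## §3. Estimates near the light cone

### Part 1. The equations in characteristic coordinates

For $s\ge-3A$, let the wave front $r=t+\sigma(t,s,\theta)$ be defined by
$$
1+\partial_t\sigma=c(u)\sqrt{1+r^{-2}(\partial_\theta\sigma)^2},\qquad\sigma=\bar\sigma\ \text{ at }t=t_0.\tag{3.1}
$$
As long as $\partial_s\sigma>0$, the function $s(t,x)$ is well defined and satisfies $\partial_ts+c|\nabla s|=0$. Write $\nabla s=\mu^{-1}(\cos\phi,\sin\phi)$ with $\mu>0$, and set
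$$N=\cos\phi\,\partial_1+\sin\phi\,\partial_2,\quad Y=-\sin\phi\,\partial_1+\cos\phi\,\partial_2,\quad L=\partial_t+cN,\quad\kappa=Y\phi .$$
From $L\nabla s=-|\nabla s|\nabla c$ and $\operatorname{curl}\nabla s=0$ we get
$$L\mu=\mu Nc,\qquad L\phi=-Yc,\qquad\mu N\phi=-Y\mu.\tag{3.2}$$
Consequently
$$[L,Y]=-c\kappa Y,\quad[\mu N,Y]=-\mu\kappa Y,\quad[L,N]=-(Nc)N-(Yc+cN\phi)Y.\tag{3.3}$$
Since $\partial_t=L-cN$ and $\Delta=N^2+Y^2+\kappa N-(N\phi)Y$, it follows that
$$\partial_t^2-c^2\Delta=L^2-2cLN-c^2Y^2-(Lc+c^2\kappa)N-c(Yc)Y.\tag{3.4}$$

Put $\mathcal L=tL$, $\mathcal Y=tY$ and $\mathcal X=\mu N$. Define new unknowns by
$$\mu=m^q,\quad\phi=\theta+za,\quad\rho=mNU,\quad P=\mathcal LU,\quad Q=\mathcal YU,\quad\chi=tc\kappa-1,$$
with $m>0$, and set
$$\Phi=(\sigma-s,\ U,\ m-1,\ \rho),\qquad\Psi=(\Phi,a,P,Q).$$
Note that $\Psi=0$ for $s\ge M$.

For the rest of this section we use the coordinates $(t,s,\theta)$ and write $\partial=(D,\partial_s,\partial_\theta)$. The letter $\mathcal S$ denotes any smooth function of $(\Psi,s,z,h,\gamma)$ that is independent of $\varepsilon$ and *regular at $m=0$*. One has
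$$\partial_\theta\sigma=-r\tan za,\qquad \partial_s\sigma=\mu/\cos za .$$
With $b=t^2r^{-1}\sin za=a+z\mathcal S$, the vector fields are
$$\mathcal L=D+zcb\,\partial_\theta,\qquad\mathcal X=\partial_s+z^2\mu b\,\partial_\theta,\qquad\mathcal Y=\frac{\cos za}{1+z\sigma}\,\partial_\theta .$$
Moreover,
$$c=1+z\gamma\mathcal S,\qquad g\equiv thc'(hU)=2\gamma(U^{p-1}+h\mathcal S),\qquad\chi=zc\,\mathcal Ya+z\mathcal S.\tag{3.5}$$

**Lemma 3.1.** *One has*
$$\mathcal Lm=\tfrac1qg\rho,\quad\mathcal La=-gQ+z\mathcal S,\quad\mathcal XU=m^{q-1}\rho,\quad\mathcal X\sigma=\mu\cos za,\tag{3.6}$$
$$2c\mathcal L\rho-zm\mathcal LP+zc^2m\mathcal YQ=-c\chi\rho+z\mathcal S,\tag{3.7}$$
$$\mathcal XP-zcQ\mathcal Xa-m^{q-1}\mathcal L\rho=\mathcal S,\tag{3.8}$$
$$\mathcal LQ-\mathcal YP=-\chi Q,\qquad\mathcal XQ-\mathcal Y(m^{q-1}\rho)=-z\mu c^{-1}(1+\chi)Q,\tag{3.9}$$
$$\mathcal L\chi+\chi+zcg\mathcal YQ=-\chi^2+z\gamma(\mathcal S+\mathcal S\chi).\tag{3.10}$$

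**Proof.** Let $W=NU=\rho/m$. Then $Nc=zgW$, $\mathcal Yc=zgQ$ and $\mathcal Lc=zg(P-\frac12U)$. Equations (3.6) follow from (3.2) and the definitions. They give $\mathcal L\rho=m(\mathcal LW+\frac1qgW^2)$.

Insert $u=hU$ in (1.1), use (3.4), and divide by $-hz$. The result is
$$2c\bigl(\mathcal LW+\tfrac1qgW^2\bigr)-z\mathcal LP+zc^2\mathcal YQ=-c\chi W-zg(P-\tfrac12U)W+z\mathcal S .$$
Multiplication by $m$ gives (3.7).

The last relation in (3.3), applied to $U$ and multiplied by $t\mu$, gives
$$\mathcal XP=m^{q-1}\mathcal L\rho+(1-\tfrac1q)gm^{q-2}\rho^2+cQ\mathcal X\phi+z^2\mu gQ^2 .$$
The second term on the right is regular for $q\in\{1,2\}$, so (3.8) follows.

The first two relations in (3.3) read $[\mathcal L,\mathcal Y]=-\chi\mathcal Y$ and $[\mathcal X,\mathcal Y]=-\mu\kappa\mathcal Y$. Applied to $U$, they give (3.9). Finally, apply $\mathcal L$ to $1+\chi=c\mathcal Y\phi$ and use $\mathcal L\phi=-zgQ$ to obtain (3.10). ∎

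Let
$$\bar\Psi=(\bar\sigma-s,\ \bar U,\ \bar m-1,\ \bar\rho,\ -\partial_\theta\bar\sigma,\ D\bar U,\ \partial_\theta\bar U),\qquad |f|_j(t)=\max_{|\alpha|\le j}\max_K|\partial^\alpha f(t,\cdot)| .$$
Each $|\bar\Psi|_j$ is bounded on $[t_0,\bar T]$, uniformly in $\varepsilon$.

On $[t_0,2t_0]$, equation (3.1) expresses $D\sigma$ as a function of $(\ln t,\sigma,\theta,\partial_\theta\sigma)$. By Lemma 2.2, this function is $O(\gamma+z)=o(1)$ with all its derivatives. The method of characteristics therefore gives a solution with $\sigma-s\to0$ in every $C^j$. Using Lemma 2.2 again, we obtain for every $j$
$$|\Psi-\bar\Psi|_j=o(1)\ \text{ on }[t_0,2t_0],\qquad\|(m-\bar m,\rho-\bar\rho)(t_0)\|_{C^j(K)}=o(\varepsilon^p).\tag{3.11}$$

We argue by continuous induction. Let $n\geq8$ be an integer, to be chosen below. Assume that, for some $T\in(2t_0,T_*]$, the function $\sigma$ is smooth on $[t_0,T)\times K$ and
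$$m>0,\qquad|\Psi-\bar\Psi|_n\le\eta\qquad\text{on }[t_0,T).\tag{3.12}$$
Here $\eta\in(0,\delta_0/2)$ is independent of $n$ and $\varepsilon$. By (2.6), (3.5) and (3.6), we may take it so small that, for small $\varepsilon$,
$$\mathcal Lm\le-c_0\gamma\quad\text{wherever }m\le\delta_0.\tag{3.13}$$

Below, $C_0$ denotes constants **independent of $n$**, whereas $C$ may depend on $n$. Neither depends on $\varepsilon$ or $T$.

Put $\delta(t)=\min_Km(t,\cdot)\le1$. The integral curves of $\mathcal L$ preserve $s$, so they stay in $K$. Following such a curve from a minimum point and using (3.13), we find
$$\delta(t')\ge\min\{\delta_0,\ \delta(t)+c_0(\tau(t)-\tau(t'))\}\qquad\text{for }t'\le t.$$
Hence
$$\delta(t')\ge\delta_0\delta(t),\qquad\int_{\tau(t_0)}^{\tau(t)}\frac{d\tau}{\delta}\le C_0(1+|\ln\delta(t)|),\qquad\int_{\tau(t_0)}^{\tau(t)}\frac{d\tau}{\delta^{1/4}}\le C_0.\tag{3.14}$$

### Part 2. The top-order estimate

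**Lemma 3.2.** *There is a constant $C_1\ge1$, independent of $n$, such that under* (3.12) *and for small $\varepsilon$,*
$$\|\partial^\alpha\Psi(t)\|_{L^2(K)}\le Cz^{-1}\delta(t)^{-C_1},\qquad|\alpha|\le k\equiv2n-1 .$$

**Proof.** Write $\dot f=(\partial^\alpha f)_{|\alpha|=k}$ for the vector of all derivatives of order $k$, with the Euclidean norm. Let
$$\|f\|^2=\int_K|f|^2e^{2\Lambda(s-M)}\,ds\,d\theta.$$
We take $\Lambda$ large depending on $n$, and then $\varepsilon$ small. Until the last sentence of the proof, constants are independent of $\Lambda$. If $f$ vanishes at $s=M$, integration by parts gives
$$\Lambda\|f\|\le\|\partial_sf\|,\qquad\Lambda\|f\|\le2\|\mathcal Xf\|.\tag{3.15}$$

Set $\varpi=m^{q/2-1}$, so that $C_0^{-1}\le\varpi\le\delta^{-1/2}$, and define
$$\hat\rho=\dot\rho+(q-1)\rho\frac{\dot m}m,\quad\hat P=\dot P-zcQ\dot a,\quad B=2c\hat\rho-zm\hat P,\quad H=\frac{cm\dot\chi-gB}{\gamma}.$$
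The energies are
$$E_1^2=\tfrac12\|\varpi B\|^2+\tfrac12\|z\mu^{1/2}\hat P\|^2+\|zc\mu^{1/2}\dot Q\|^2,\qquad J^2=z\|\hat P\|^2+z\|\dot Q\|^2,$$
$$E^2=E_1^2+\|\varpi H\|^2+\|\dot m/m\|^2+z\gamma^{-1}\|\dot a\|^2 .$$
By (2.7), (3.5) and (3.11), $E(t_0)\le C$. We write $\mathcal E$ for any expression of the form
$$\mathcal E=\frac\gamma\delta\,(C_0E^2+C)+C\gamma E^2+CJ^2 .$$
It is essential that the coefficient of $\gamma\delta^{-1}E^2$ be independent of $n$. We write $\mathcal R$ for any function such that, pointwise,
$$|\mathcal R|\le C\Bigl(1+\sum_{|\alpha|\le k}|\partial^\alpha\Psi|+|\dot m/m|\Bigr).$$

Two facts are used whenever we differentiate the equations. First, in a product of derivatives of $\Psi$ of total order at most $k+2$, all factors but one have order at most $n$, and so are bounded. Second, by (3.5), $\partial^\alpha\chi=O(z)$ for $|\alpha|<n$ and $\partial^\alpha\chi=z\mathcal R$ for $|\alpha|<k$.

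**(A) Quantities controlled by the energy.** The definitions give $\|\dot m\|+\|\dot\rho\|\le C_0E$. For each component $f$ of $\Psi$, (3.15) gives $\sum_{|\alpha|<k}\|\partial^\alpha f\|\le C\Lambda^{-1}\|\dot f\|$. Differentiating the last two equations in (3.6), we get
$$\|\mathcal X\dot U\|+\|\mathcal X\dot\sigma\|\le C(1+\|\dot\Phi\|+z^2\|\dot a\|).$$
For large $\Lambda$, (3.15) and (2.7) now yield
$$\|\dot\Phi\|\le C_0(1+E),\qquad z\|\mathcal R\|^2\le C(J^2+\gamma+\gamma E^2)\le\mathcal E.\tag{3.16}$$
Since $\dot\chi=(\gamma H+gB)/(cm)$, we also have
$$\|\varpi\dot\chi\|\le C_0\gamma\delta^{-1}E,\qquad\|m^{q-1}\dot\chi\|\le C_0\gamma\delta^{-1/2}E.\tag{3.17}$$

**(B) Estimate of $\dot m$ and $\dot a$.** Differentiate the first equation in (3.6). Since $g$ is $\gamma$ times a smooth function of $(U,h)$,
$$\|\mathcal L\dot m\|\le C_0\gamma\|\dot\Phi\|+C\gamma(1+\Lambda^{-1}\|\dot\Phi\|)+Cz(1+\|\dot\Phi\|+\|\dot a\|)\le\gamma(C_0E+C).$$
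The three terms come from the top-order part of $\partial^\alpha(g\rho)$, its lower-order part, and the commutator with $\mathcal L$. As $|\mathcal Lm|\le C_0\gamma$, it follows that
$$\|\mathcal L(\dot m/m)\|\le\gamma\delta^{-1}(C_0E+C).\tag{3.18}$$
The second equation in (3.6) gives $\mathcal L\dot a=\gamma\mathcal R$. The field $\mathcal L-D$ is tangent to the circles and has divergence $O(z)$, and $z/\gamma$ is decreasing. Hence, by (3.16),
$$D\bigl(\|\dot m/m\|^2+z\gamma^{-1}\|\dot a\|^2\bigr)\le\mathcal E.\tag{3.19}$$

**(C) Estimate of $B$, $\hat P$ and $\dot Q$.** Differentiating (3.7)–(3.9) gives
$$
\begin{aligned}
2c\mathcal L\dot\rho-zm\mathcal L\hat P+zc^2m\mathcal Y\dot Q&=-c\rho\dot\chi+z\mathcal R,\\
\mathcal X\hat P-m^{q-1}\mathcal L\dot\rho&=\mathcal R,\\
\mathcal L\dot Q-\mathcal Y\hat P&=\mathcal R,\\
\mathcal X\dot Q-m^{q-1}\mathcal Y\hat\rho&=\mathcal R+O(\mu|\dot\chi|).
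\end{aligned}
$$
In the first line we used $\mathcal L\dot a=\mathcal R$. In the third, the terms $-Q\dot\chi$ and $zcQ\mathcal Y\dot a$ cancel up to $z\mathcal R$, by (3.5). In the fourth, for $q=2$, we used $m\mathcal Y\hat\rho=m\mathcal Y\dot\rho+\rho\mathcal Y\dot m+\mathcal R$.

Since $\mathcal L\rho=O(z)$ and $\partial c=O(z)$, these equations combine to give
$$
\begin{aligned}
\mathcal LB+zc^2m\mathcal Y\dot Q&=f_1,\\
(2c\mathcal X-z\mu\mathcal L)\hat P+zc^2\mu\mathcal Y\dot Q&=f_2,\\
(2c\mathcal X-2z\mu\mathcal L)\dot Q-m^{q-1}\mathcal YB+z\mu\mathcal Y\hat P&=f_3,
\end{aligned}\tag{3.20}
$$
where
$$f_1=-c\rho\dot\chi+2(q-1)c\rho\,\mathcal L(\dot m/m)+z\mathcal R,\qquad f_2,f_3=\mathcal R+O(m^{q-1}|\dot\chi|).$$
Observe that $\varpi=1$ when $q=2$, and that $zE\|\varpi\mathcal R\|\le z\delta^{-1}E^2+z\|\mathcal R\|^2\le\mathcal E$. Thus (3.16)–(3.18) imply
$$E\|\varpi f_1\|+z^{1/2}J(\|f_2\|+\|f_3\|)\le\mathcal E.\tag{3.21}$$

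Multiply the three equations (3.20) by $\varpi^2B$, $-z\hat P$ and $-zc^2\dot Q$, respectively, and add. The left side becomes
$$
\begin{aligned}
&\tfrac12\varpi^2\mathcal L|B|^2+\tfrac12z^2\mu\,\mathcal L|\hat P|^2+z^2c^2\mu\,\mathcal L|\dot Q|^2-zc\,\mathcal X|\hat P|^2-zc^3\mathcal X|\dot Q|^2\\
&\qquad+zc^2m^{q-1}\mathcal Y(B\cdot\dot Q)-z^2c^2\mu\,\mathcal Y(\hat P\cdot\dot Q).
\end{aligned}
$$
Integrate over $K$ against $e^{2\Lambda(s-M)}$, and integrate by parts. The boundary term at $s=-3A$ is nonnegative. The terms in which $\partial_s$ falls on the exponential contribute at least $\Lambda J^2$. Since $|\mathcal L\varpi^2|\le C_0\gamma\delta^{-1}\varpi^2$, all remaining terms other than $DE_1^2$ are bounded by
$$C_0\gamma\delta^{-1}E^2+CJ^2+Cz^{1/2}EJ\le\mathcal E.$$
Together with (3.21), this gives
$$DE_1^2+\Lambda J^2\le\mathcal E.\tag{3.22}$$

**(D) Estimate of $H$.** Differentiating (3.10) gives
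$$\mathcal L\dot\chi+\dot\chi+zcg\mathcal Y\dot Q=O(z|\dot\chi|)+z\gamma\mathcal R .$$
Multiply by $cm$ and subtract $g$ times the first equation in (3.20). The terms containing $\mathcal Y\dot Q$ cancel, leaving
$$\mathcal L(\gamma H)+\gamma H=-(g+\mathcal Lg)B-gf_1+\bigl(\mathcal L(cm)+O(z)\bigr)\dot\chi+z\gamma\mathcal R .$$
Here $|g|+|\mathcal Lg|+|\mathcal L(cm)|\le C_0\gamma$, $z=o(\gamma)$ and $D\gamma\ge0$. Multiply by $\gamma^{-1}\varpi^2H$ and integrate. By (3.17) and (3.21),
$$D\|\varpi H\|^2+\|\varpi H\|^2\le C_0E_1^2+\mathcal E .$$
Because of the damping term on the left, this implies
$$\|\varpi H(t)\|^2\le C+C_0\sup_{[t_0,t]}E_1^2+\int_{t_0}^t\mathcal E\,\frac{dt'}{t'}.\tag{3.23}$$

**(E) Conclusion.** Integrate (3.19) and (3.22), and combine them with (3.23). We obtain
$$E^2(t)+\Lambda\int_{t_0}^tJ^2\frac{dt'}{t'}\le C+\int_{t_0}^t\Bigl(\frac\gamma\delta(C_0E^2+C)+C\gamma E^2+CJ^2\Bigr)\frac{dt'}{t'} .$$
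For large $\Lambda$ the last term is absorbed. Since $\int\gamma\,dt/t\le\bar\tau$, Gronwall's inequality and (3.14) give $E\le C\delta^{-C_0}$. Finally, $\|\dot\Psi\|\le Cz^{-1}\delta^{-1}(1+E)$. Fixing $\Lambda$ and using (3.15) for the lower derivatives, we obtain the lemma. ∎

### Part 3. Closing the induction

Fix an integer $n\ge12C_1+3$.

**Proposition 3.3.** *For small $\varepsilon$, the coordinates* (3.1) *are smooth with $m>0$ on $[t_0,T_*)\times K$. Uniformly on this interval,*
$$|\Psi-\bar\Psi|_n=o(\varepsilon^p).\tag{3.24}$$

**Proof.** Assume (3.12). Lemma 3.2 and Sobolev's inequality give $|\Psi|_{2n-3}\le Cz^{-1}\delta^{-C_1}$. For $t\geq2t_0$, apply the interpolation inequality
$$\|\Psi\|_{C^{n+3}}\le C\|\Psi\|_{C^n}^{1-\frac3{n-3}}\|\Psi\|_{C^{2n-3}}^{\frac3{n-3}}$$
in the variables $(\ln t,s,\theta)$ on $[t/2,t]\times K$. By (3.14) and the choice of $n$,
$$|\Psi|_{n+3}\le C(z\delta)^{-1/4}.\tag{3.25}$$
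For $t\le2t_0$ this follows from (3.11).

Put $\beta=(z+\gamma h)(z\delta)^{-1/4}$. We claim that
$$\int_{t_0}^T\beta\,\frac{dt}t=o(\varepsilon^p).\tag{3.26}$$
By (3.14), the term with $\gamma h$ contributes $O(\varepsilon t_0^{-1/4})$. The term with $z$ contributes $O(t_0^{-3/4})$ on $\{\delta\ge\delta_0\}$. On $\{\delta<\delta_0\}$ the slow time is bounded below, so $z^{3/4}\le C\varepsilon^{p+1/2}\gamma$, and the contribution is $O(\varepsilon^{p+1/2})$. All three are $o(\varepsilon^p)$ by the choice of $t_0$.

The formulas of Part 1 give
$$D\rho=r_1,\qquad Dm=\tfrac2q\gamma U^{p-1}\rho+r_2,\qquad\partial_sU=m^{q-1}\rho+r_3,\tag{3.27}$$
$$\partial_s\sigma=m^q+r_4,\quad a=-\partial_\theta\sigma+r_5,\quad P=DU+r_6,\quad Q=\partial_\theta U+r_7.\tag{3.28}$$
Each $r_i$ is a sum of terms $z\mathcal S$, $z\mathcal S\,\partial\Psi$ and $\gamma h\mathcal S$. Hence $|r_i|_{n+2}\le C\beta$ by (3.25). The barred functions satisfy the same equations with $r_i=0$.

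By (3.11) and (3.26), $\rho-\bar\rho=o(\varepsilon^p)$ in $C^{n+2}(K)$. Its derivatives of order at most $n+2$ that contain $D$ are $O(\beta)$. Next,
$$
\begin{aligned}
D(m-\bar m)&=\tfrac2q\gamma\bigl((p-1)\rho(U-\bar U)+\bar U^{p-1}(\rho-\bar\rho)\bigr)+r_2,\\
\partial_s(U-\bar U)&=(q-1)\rho(m-\bar m)+\bar m^{q-1}(\rho-\bar\rho)+r_3 .
\end{aligned}
$$
Integrate the second equation from $s=M$, insert the result in the first, and apply Gronwall's inequality. This gives $m-\bar m=o(\varepsilon^p)$ in $C^{n+2}(K)$.

Derivatives containing $D$ are read off from the same two equations, by induction on the number of $D$'s. In the products that occur, a derivative of $\rho$ is either bounded, or is $O(\beta)$ and multiplies a bounded factor. Thus
$$|(U-\bar U,\ m-\bar m,\ \rho-\bar\rho)|_{n+2}\le o(\varepsilon^p)+C\beta .$$
By (3.28), the same bound holds for $|\sigma-\bar\sigma|_{n+2}$, and then for $|\Psi-\bar\Psi|_{n+1}$.

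Every $t\in[t_0,T)$ lies in an interval $[t_1,2t_1]\subset[t_0,T)$. The embedding $W^{1,1}\subset L^\infty$ in the variable $\ln t$, together with (3.26), gives
$$|\Psi-\bar\Psi|_n(t)\le C\int_{t_1}^{2t_1}|\Psi-\bar\Psi|_{n+1}\frac{dt'}{t'}=o(\varepsilon^p),$$
uniformly in $T$. This improves (3.12).

Suppose that $T<T_*$. Then $u$ is smooth beyond $T$. Since $\partial_\theta\sigma$ and $\partial_\theta^2\sigma$ are bounded, the characteristics of the first-order equation (3.1) do not focus, and $\sigma$ continues smoothly past $T$. The equation $L\mu=\mu Nc$ keeps $\mu$ positive. So (3.12) holds on a longer interval, and the induction reaches $T_*$. ∎

## §4. The lower bound on the lifespan $T_\varepsilon$

We first exclude singularities in the interior of the light cone.

**Lemma 4.1.** *If $A$ is large enough and $\varepsilon$ is small, then $|\nabla_{t,x}^ju|\le C\varepsilon$ for $j\le2$, $t_0\le t<T_*$ and $r\le t-2A$.*

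**Proof.** We return to the variables $(t,\sigma,\theta)$. In this proof $C$ is independent of $A$, and $o(1)$ refers to $\varepsilon\to0$ with $A$ fixed. Let $\zeta=\zeta(\sigma/A)$ be a smooth cutoff equal to $1$ for $\sigma\le-2A$ and to $0$ for $\sigma\ge-A$. Put $v=\zeta u$. Then $\mathcal W(v)$ is supported in the zone $-2A\le\sigma\le-A$.

By Lemma 2.1 and (3.24), for large $A$ this zone is covered by the coordinates of §3, and $m\ge\frac12$ there. Hence $U-V=o(\varepsilon^p)=o(\gamma)$ in the zone, with eight derivatives in $D,\partial_\sigma,\partial_\theta$. By (2.2) and (2.7),
$$\mathcal W(v)=-2hz\gamma\bigl\{\partial_\sigma(\zeta\,\partial_\tau V[F_0])+\mathcal N(\zeta V[F_0])+o(1)\bigr\},$$
with six derivatives.

In the zone, each $Z$ is a combination of $D,\partial_\theta,\partial_\sigma,\sigma\partial_\sigma$ with coefficients smooth in $(\theta,z,z\sigma)$. The zone has area $O(At)$. So (2.3) gives, for $|I|\le6$ and small $\varepsilon$,
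$$\|Z^I\mathcal W(v)\|_{L^2}\le Chz\gamma A^{-1}(At)^{1/2},\qquad\int_{t_0}^{T_*}\|Z^I\mathcal W(v)\|_{L^2}\,dt\le C\varepsilon A^{-1/2}.$$

By (2.1) and (A.1), $\|\zeta w_0(t_0)\|_6\le C/A$. The proof of Lemma 2.2 gives $\|(u-\varepsilon w_0)(t_0)\|_6=o(\varepsilon)$. With Hardy's inequality from (A.1), we get $\|v(t_0)\|_6\le C\varepsilon/A$.

Now apply Lemma A.1 with $l=6$ and $\nu=C\varepsilon A^{-1/2}$. Its hypothesis holds for large $A$, because
$$\nu^p\int_0^{\bar T}(1+t)^{-p/2}dt\le CA^{-p/2}.$$
Thus $\|v(t)\|_6\le C\varepsilon$, and (A.2) completes the proof. ∎

**Lemma 4.2.** *If $T_\varepsilon\le\bar T$, then $\delta(t)\to0$ as $t\to T_\varepsilon-$, and $\bar\delta(\tau(T_\varepsilon))=o(\varepsilon^p)$.*

**Proof.** If $\delta$ does not tend to zero, it is bounded below by (3.14). Then (3.24) bounds the Cartesian derivatives of $u$ of order at most two in $r\ge t-2A$. Lemma 4.1 does the same in $r\le t-2A$. Since also $|u|\le C\varepsilon$, the solution continues past $T_\varepsilon$, a contradiction. The second assertion now follows from (3.24). ∎

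By Lemmas 4.2 and 2.3,
$$\text{either }\ T_\varepsilon>\bar T,\quad\text{or }\ \tau(T_\varepsilon)=\tau_0+\tau_1\varepsilon^p+o(\varepsilon^p).\tag{4.1}$$
This contains the required lower bound.

**Remark 4.1.** Without (T), take any $\bar\tau\in(0,\tau_0)$. Then (2.6) holds vacuously for small $\delta_0$, so Proposition 3.3 and Lemmas 4.1 and 4.2 still apply. Since $\bar\delta$ is now bounded below by a positive constant, Lemma 4.2 forces $T_\varepsilon>\bar T$. Hence $\liminf\tau(T_\varepsilon)\ge\tau_0$ for all data.

## §5. The upper bound on the lifespan $T_\varepsilon$

**Lemma 5.1.** *Under the assumptions of Theorem* 1.1, *$T_\varepsilon<\bar T$ for small $\varepsilon$.*

**Proof.** Otherwise Proposition 3.3 holds on $[t_0,\bar T)$. Since $m>0$, it gives $\bar\delta(\bar\tau)\ge-o(\varepsilon^p)$. This contradicts Lemma 2.3. ∎

**Proof of Theorem 1.1.** By Lemma 5.1 and (4.1),
$$\tau(T_\varepsilon)=\tau_0+\tau_1\varepsilon^p+o(\varepsilon^p).$$
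This is (i) for $p=1$ and (ii) for $p=2$. The bound $|u|\le C\varepsilon$ follows from Lemma A.1 for $t\le t_0$, and from (3.24) and Lemma 4.1 for $t\ge t_0$.

To find the blowup rate, fix $\varepsilon$. By Lemma 4.1, $\nabla c(u)$ is bounded for $r\le t-2A$. In the region covered by $K$, $Yc$ is bounded, and $Nc=q\,Lm/m$ by (3.2). So only points where $m\le\delta_0$ matter. At these points $-Lm$ is bounded below by a positive constant, by (3.13).

By (3.24), $\Psi$ extends to a $C^2$ function on $[t_0,T_\varepsilon]\times K$. Along each integral curve of $L$,
$$0\le m(T_\varepsilon)=m(t)+(T_\varepsilon-t)Lm(t)+O((T_\varepsilon-t)^2).$$
Hence $(T_\varepsilon-t)|Lm|/m\le1+O(T_\varepsilon-t)$ wherever $m\le\delta_0$. By Lemma 4.2, some integral curve ends at a zero of $m(T_\varepsilon,\cdot)$. Along that curve, $(T_\varepsilon-t)|Lm|/m\to1$. This proves (iii). ∎

## Appendix. Two auxiliary lemmas

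The first lemma is the usual vector field estimate, as in [8, Chapter 6] and [12, §3].

**Lemma A.1.** *For each $l\ge6$ there are $\nu_l,C_l>0$, depending only on $l,M,c$, with the following property. Let $v\in C^\infty([t_1,T)\times\mathbb R^2)$, where $t_1\ge0$ and $T\ge1$, vanish for $r\ge t+M$. Suppose that*
$$\|v(t_1)\|_l+\sum_{|I|\le l}\int_{t_1}^T\|Z^I\mathcal W(v)\|_{L^2}\,dt\le\nu,\qquad\nu^p\int_0^T(1+t)^{-p/2}dt\le\nu_l .$$
*Then, on $[t_1,T)$,*
$$\|v(t)\|_l\le C_l\nu,\qquad\sum_{|I|<l}\|Z^I(\Box v-\mathcal W(v))\|_{L^2}\le C_l\nu^{p+1}(1+t)^{-p/2}.$$

**Proof.** For $f$ vanishing in $r\ge t+M$ one has the standard inequalities (see [8], [13])
$$\langle\sigma\rangle|\nabla_{t,x}f|\le C\sum_Z|Zf|,\qquad\|\langle\sigma\rangle^{-1}f\|_{L^2}\le C\|\partial_rf\|_{L^2}.\tag{A.1}$$
Put $[v]_j=\sum_{|I|\le j}(|\nabla_{t,x}Z^Iv|+\langle\sigma\rangle^{-1}|Z^Iv|)$. Then $\|[v]_l\|_{L^2}\le C\|v\|_l$. The Klainerman–Sobolev inequality and integration in $r$ give
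$$[v]_{l-2}\le C\|v\|_l\,(1+t)^{-1/2}\langle\sigma\rangle^{-1/2}.\tag{A.2}$$

As long as $\|v\|_l$ is small, commute $Z^I$, $|I|\le l$, with the equation. By (A.1), $(\partial_t^2-c^2(v)\Delta)Z^Iv$ is a linear combination of the $Z^{I'}\mathcal W(v)$ with $|I'|\le l$, plus terms bounded by
$$C\langle\sigma\rangle^{p-1}[v]_{l-2}^p[v]_l\le C\|v\|_l^p(1+t)^{-p/2}[v]_l .$$
The same bound holds for $Z^I(\Box v-\mathcal W(v))$ when $|I|<l$. Moreover, $|\nabla_{t,x}c^2(v)|\le C\|v\|_l^p(1+t)^{-p/2}$. The energy inequality therefore gives
$$\|v(t)\|_l\le C\nu\exp\Bigl(C\int_{t_1}^t\|v\|_l^p(1+t')^{-p/2}dt'\Bigr),$$
and continuous induction finishes the proof. ∎

The first assertion of the next lemma corresponds to Lemma A.5 in the arXiv version of [12]. We give a different proof.

**Lemma A.2.** *Let $p=q=2$. Then $\tau_0<\infty$ for all nontrivial data, and* (T) *holds on an open dense subset of $C_0^\infty(\mathbb R^2)\times C_0^\infty(\mathbb R^2)$.*

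**Proof.** In this proof $\rho=F_0'$, and bars refer to $F_0$.

*Finiteness.* Since $\rho\not\equiv0$ and $\rho=0$ for $s\geq M$, there is a point $(s,\theta)$ with $\rho\rho'<0$. By the proof of Lemma 2.1, the Laplace transforms $\tilde m,\tilde U$ in $\tau$ exist for all $\lambda>0$. They satisfy $\lambda\tilde m=1+\rho\tilde U$ and $\partial_s\tilde U=\rho\tilde m$. Hence, as $\lambda\to0+$,
$$\tilde U(s)=-\frac1\lambda\int_s^M\rho(y)\exp\Bigl(-\frac1\lambda\int_s^y\rho^2\Bigr)dy=-\frac1{\rho(s)}+\lambda\frac{\rho'(s)}{\rho^4(s)}+O(\lambda^2).$$
Thus $\tilde m\to\rho'/\rho^3<0$ at this point, so $\bar m$ takes negative values.

*Openness.* The function $\rho$ depends continuously on the data in the norm $\sup\langle s\rangle^{3/2}|\rho|$. Hence $\bar m$ and $\partial_\tau\bar m$ depend continuously on the data, uniformly for bounded $\tau$. In particular, $\tau_0$ is lower semicontinuous. If (T) holds, then by (2.6) it holds for all nearby data.

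*Density.* We first show that at any zero $(\tau,s,\theta)$ of $\bar m$, some variation of the data changes $\bar m$ to first order. Write $\bar m=1+\rho I$ with $I=\int_0^\tau\bar U$, so that $I\ne0$ at the zero. The equation $\bar U=-\int_s^\infty(\rho+\rho^2I)$ shows that a variation $\rho_1$ of $\rho$ changes $\bar m$ by
$$I\rho_1(s,\theta)+O(\|\rho_1(\cdot,\theta)\|_{L^1}).$$
Take a free wave $w$ with $C_0^\infty$ data whose radiation field $R$ satisfies $R'(0,\theta)\ne0$. Let $\omega=(\cos\theta,\sin\theta)$. For the wave $w(t/\ell,(x-s\omega)/\ell)$ one has $\rho_1(s,\theta)=\ell^{-1/2}R'(0,\theta)$ and $\|\rho_1(\cdot,\theta)\|_{L^1}=O(\ell^{1/2})$. For small $\ell$ this is the required variation.

Now fix nontrivial data. By compactness of $\Sigma$, they belong, at $\xi=0$, to an affine family of data with parameter $\xi\in\mathbb R^d$ such that $\nabla_\xi\bar m\ne0$ near $\{\xi=0,\ \tau=\tau_0\}\times\Sigma$.

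Let $\xi_j$ minimize the lower semicontinuous function $\tau_0(\xi)+j|\xi|^2$ on $|\xi|\le1$. Then $\xi_j\to0$ and $\tau_0(\xi_j)\to\tau_0(0)$. So, for large $j$, $\nabla_\xi\bar m\neq0$ at every first zero belonging to $\xi_j$. Minimality also gives a constant $C_j>0$ with
$$\tau_0(\xi_j+\xi)\ge\tau_0(\xi_j)-C_j|\xi|\qquad\text{for small }\xi.\tag{A.3}$$

Suppose that (T) fails for $\xi_j$. Then $\partial_\tau\bar m=0$ at some first zero. Choose $\xi$ small in the direction of $-\nabla_\xi\bar m$ at this zero. At the same $(s,\theta)$, with parameter $\xi_j+\xi$ and time $\tau_0(\xi_j)-2C_j|\xi|$, we get
$$\bar m=-|\nabla_\xi\bar m||\xi|+O(|\xi|^2)<0.$$
This contradicts (A.3). So (T) holds for $\xi_j$ when $j$ is large. ∎
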